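\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf 1}
\newcommand{\bI}{\mathbf I}
\newcommand{\bX}{\mathbf X}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\sW}{\mathsf W}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}

\begin{document}

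\title[Fermionic formulas for Kac--Moody algebras]
{Fermionic formulas for Kac--Moody Whittaker vectors and blowup equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the pairing of any two Whittaker vectors in the generic Verma module over the quantum group of a symmetrizable Kac--Moody algebra. The fermionic formula known in finite type holds if and only if the underlying quiver has no oriented cycle, and we determine the correction in all other cases. We prove that the quasi-classical decompositions of fermionic sums are exact for every symmetric matrix, and we find exactly which of their coefficients vanish in the Kac--Moody case. As an application, the monopole formula for instantons satisfies the $K$-theoretic blowup equations for every simple gauge group.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the fermionic formula of B.~Feigin, E.~Feigin, Jimbo, Miwa and Mukhin \cite{FFJMM}, and the identities that accompany it, from simple Lie algebras to all symmetrizable Kac--Moody algebras. The formula describes the eigenfunctions of the difference Toda Hamiltonians of \cite{Et}, \cite{Sev}. Braverman and Finkelberg \cite{BF} applied it to zastava spaces and the quantum $K$-theory of flag manifolds. Gonin and Tsymbaliuk \cite{GT} generalized it, still in finite type, to two Whittaker vectors with different orientations. Recently Muthiah and Weekes \cite{MW} showed that the same fermionic sums give the Hilbert series of zastava spaces for an arbitrary quiver. Our results fall into three groups.

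\subsection{Whittaker vectors and quivers}
Let $\theta$ and $\bar\theta$ be the Whittaker vector and the dual Whittaker vector in the completed Verma module of highest weight $\la$ over $U_v(\g)$. Put $q=v^2$ and
\[
J_\beta=v^{-(\beta,\beta)/2+(\la,\beta)}(\theta_\beta,\bar\theta_\beta),
\]
where $\theta_\beta$ is the component of weight $\la-\beta$. For a simple Lie algebra $\g$, Theorems 3.1 and 3.2 of \cite{FFJMM} state that
\begin{equation}\label{ferm}
J_\beta=\sum_{\ga^{(0)}+\ga^{(1)}+\cdots=\beta}
\frac{q^{\frac12\sum_{t,t'}\min(t,t')(\ga^{(t)},\ga^{(t')})-(\la+\rho,\sum_t t\ga^{(t)})}}{\prod_t(q)_{\ga^{(t)}}}.
\end{equation}
In particular, $J_\beta$ does not depend on the orientation of the Dynkin graph used to define $\theta$. The proof combines the Drinfeld Casimir element with the factorization of the $R$ matrix into $q$-exponentials indexed by positive roots. No such factorization is known for a general Kac--Moody algebra. We keep the Casimir element and replace the factorization by two properties of the quasi-$R$ matrix which always hold.

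For a Kac--Moody algebra, Whittaker vectors are indexed by quivers, and these may have oriented cycles. We prove that \emph{\eqref{ferm} holds if and only if the quiver has no oriented cycle}. In general $1/(q)_\ga$ must be replaced by the coefficients of a series
\[
\La(y)=M(y)\prod_i\frac1{(y_i;q_i)_\infty},
\]
and we give $\log M$ as an explicit sum over trees (Theorem \ref{thm:cycle}). For the cyclic quiver with $n$ vertices, $M=(y_1\cdots y_n;q^n)_\infty$. These statements come from Theorem \ref{thm:main}, which treats an arbitrary pair of quivers. Together with \cite{MW}, they identify the Hilbert series of zastava spaces with Whittaker pairings for every symmetric Kac--Moody algebra, up to an elementary factor.

\subsection{Sums over the whole line}
Fermionic sums make sense for any symmetric matrix $C$ and on any interval of values of $t$. In \cite{FFJMM} their quasi-classical decompositions are conjectured to be exact, and cases of this are proved for Cartan matrices of type $ADE$. We prove the conjectures for all $C$ (Theorem \ref{thm:exact}).

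The coefficients of the decompositions are sums $X^\nu_\beta$ over the whole line. In finite type, for dominant integral $\nu$, they vanish unless $\nu-\beta$ is a weight of the irreducible module $L(\nu)$ \cite[Proposition 4.8]{FFJMM}. Similar behaviour was expected there for more general $C$. We show that the $X_\beta^\nu$ have a Weyl group symmetry, and deduce that for every symmetrizable Kac--Moody algebra
\[
X^\nu_\beta\ne0\quad\Longleftrightarrow\quad \nu-\beta\text{ is a weight of }L(\nu)
\]
(Theorem \ref{thm:vanish}). At extremal weights we obtain a product formula. In type $ADE$, this criterion agrees with the condition for a generalized affine Grassmannian slice to have a torus fixed point (see \cite{BFN}, \cite{Fi}).

\subsection{Affine algebras and instantons}
There are two applications to affine $\g$. First, a ratio of fermionic series has a limit at the critical level, and this limit is a joint eigenfunction of the periodic difference Toda Hamiltonians (Theorem \ref{thm:toda}). For non-stationary difference equations in affine type $A$, see \cite{Sh}, \cite{DK2}.

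Second, the sum $X^\nu_{n\delta}$ for the basic weight $\nu$ is the monopole formula proposed in \cite{CFHM} for the Hilbert series of the moduli space of $n$ instantons. We prove that its generating function satisfies the $K$-theoretic blowup equations for every simple group $G$ and every twist $0\le d\le h^\vee$ (Theorem \ref{thm:blowup}). Nakajima and Yoshioka \cite{NY} proved these equations for $SL_N$. For other groups they have served as a conjectural method of computation (see \cite{KS}, \cite{KKKLS}), and our theorem shows that the two proposals agree. We take the monopole formula as the definition of the partition function. We do not prove that it is the character of the ring of functions on the Uhlenbeck space.

Two ideas behind this application have precedents. Whittaker vectors tensored with a level one module give blowup equations for $\widehat{\mathfrak{sl}}_2$ in \cite{BFT}, and the passage from Whittaker functions to instanton partition functions goes back to \cite{BE}.

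\subsection{Plan of the paper}
Section \ref{sec:sums} introduces the fermionic sums and proves that their decompositions are exact. Section \ref{sec:whit} contains the main theorem and its application to the periodic Toda system. Section \ref{sec:weyl} treats the Weyl group symmetry and the vanishing theorem. The blowup equations are proved in Section \ref{sec:blowup}, using a product formula derived in Appendix \ref{app}.

\section{Fermionic sums}\label{sec:sums}

\subsection{Sums on an interval}
Let $\h$ be a finite-dimensional real vector space with a non-degenerate symmetric bilinear form, and let $\al_1,\dots,\al_l\in\h$ be linearly independent. Every real symmetric matrix occurs as $C_{ij}=(\al_i,\al_j)$. Set $Q=\sum\Z\al_i$, $Q_+=\sum\Z_{\ge0}\al_i$ and $d_i=C_{ii}/2$. Choose $\rho\in\h$ with $(\rho,\al_i)=d_i$.

Fix numbers $q,q_1,\dots,q_l$ in $(0,1)$. We write $(a;q)_n=(a;q)_\infty/(aq^n;q)_\infty$ for $n\in\Z$, and $(q)_\beta=\prod_i(q_i;q_i)_{m_i}$ for $\beta=\sum m_i\al_i\in Q_+$. Let $\F$ be the field generated over $\R$ by the functions
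\[
x^\xi=q^{-(\la+\rho,\xi)}\qquad(\xi\in\h)
\]
of the variable $\la\in\h$.

We also fix \emph{steps} $h_i$ with $1/h_i\in\Z_{>0}$. A configuration is a finitely supported family $\ga^{(t)}=\sum_im_{i,t}\al_i\in Q_+$, $t\in\R$, such that $m_{i,t}=0$ unless $t\in h_i\Z$. Let $\Sigma\subset\R$ be an interval, and let $\varphi:\R\to\h$ be a continuous piecewise affine function with finitely many corners, all at integers. Define
\begin{equation}\label{I}
I_\beta(\Sigma;\varphi)=\sum
\frac{q^{\frac12\sum_{t,t'}\min(t,t')(\ga^{(t)},\ga^{(t')})+\sum_t(\varphi(t),\ga^{(t)})}\;x^{\sum_tt\ga^{(t)}}}{\prod_t(q)_{\ga^{(t)}}},
\end{equation}
where the sum is over the configurations supported in $\Sigma$ with $\sum_t\ga^{(t)}=\beta$. We omit $\varphi$ when it is zero. The sums of \cite{FFJMM} have $h_i=1$, and either $q_i=q$ or $q_i=q^{d_i}$. Other steps are needed only for non-simply-laced groups in Section \ref{sec:blowup}.

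Take $\varphi(t)=t_+\nu$, where $t_+=\max(t,0)$ and $\nu\in\h$. Let $\eta(t)=\sum_{s>t}\ga^{(s)}$ for $t>0$, and $\eta(t)=\sum_{s<t}\ga^{(s)}$ for $t<0$. The numerator in \eqref{I} is then $q^E$, where
\begin{equation}\label{E}
E=\int_0^\infty\bigl(\eta(t),\tfrac12\eta(t)+\nu-\la-\rho\bigr)dt
+\int_{-\infty}^0\bigl(\eta(t),\tfrac12\eta(t)-\beta+\la+\rho\bigr)dt.
\end{equation}
Summing over the gaps between occupied unit intervals expresses the sum on a half-line as a finite sum of products of geometric series. Each ratio is $q$ raised to the corresponding integrand in \eqref{E}, for some $0<\eta\le\beta$. Thus the sum converges on an open set of $\la$ and defines an element of $\F$. The same holds for any $\varphi$.

\subsection{Generating operators}
Let $\mathcal D$ be the algebra of formal sums $\sum_\mu y^\mu f_\mu$ with $f_\mu\in\F$, supported in a finite union of translates of $Q_+$ in $\h$. The relations are
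\[
y^\mu y^{\mu'}=y^{\mu+\mu'},\qquad f(\la)\,y^\mu=y^\mu f(\la-\mu).
\]
In particular $x^\xi y^\mu=q^{(\xi,\mu)}y^\mu x^\xi$. The formula
\[
\tau^t(y^\mu f)=y^\mu x^{t\mu}q^{t(\mu,\mu)/2}f\qquad(t\in\R)
\]
defines a one-parameter group of automorphisms of $\mathcal D$. Put
\[
y_i=y^{\al_i},\qquad e_i=\frac1{(y_i;q_i)_\infty},\qquad
\bI(\Sigma;\varphi)=\sum_\beta y^\beta I_\beta(\Sigma;\varphi).
\]
Suppose that an interval other than $\R$ is cut into a left part $\Sigma$ and a right part $\Sigma'$. Then \eqref{I} gives
\begin{equation}\label{cut}
\bI(\Sigma\sqcup\Sigma';\varphi)=\bI(\Sigma;\varphi)\,\bI(\Sigma';\varphi).
\end{equation}
For $\Sigma\sqcup\Sigma'=\R$ we use \eqref{cut} as a definition, in agreement with \cite{FFJMM}. By \eqref{cut} for half-lines, the result does not depend on the cut. We abbreviate
\[
\bI=\sum_\beta y^\beta I_\beta=\bI([0,\infty)),\qquad
\bX^\nu=\sum_\beta y^\beta X^\nu_\beta=\bI(\R;t_+\nu).
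\]
Since $\bI(\Sigma+1)=\tau\bI(\Sigma)$, we have
\begin{equation}\label{Irec}
\bI=\bI([0,1))\cdot\tau\bI .
\end{equation}
If all steps equal $1$, then $\bI([0,1))=e_1\cdots e_l$, and \eqref{Irec} is the fermionic recursion of \cite{FFJMM}.

\subsection{Exactness of the quasi-classical decompositions}

\begin{thm}\label{thm:exact}
Let $C$ be arbitrary.

{\rm(i)} If $\varphi$ is affine and $r\le s$ are integers, then $\bI(\R;\varphi)=1$ and
\[
\bI([r,s);\varphi)=\bI([r,\infty);\varphi)\,\bI((-\infty,s);\varphi).
\]

{\rm(ii)} Let $\varphi$ have corners $k_1\le\dots\le k_n$ and successive affine pieces $\varphi_0,\dots,\varphi_n$. Let
$\bX_j=\bI((-\infty,k_j);\varphi_{j-1})\,\bI([k_j,\infty);\varphi_j)$
be the sum over the line with the single corner $k_j$. Then for integers $r\le k_1$,
\[
\bI(\R;\varphi)=\bX_1\cdots\bX_n,\qquad
\bI([r,\infty);\varphi)=\bI([r,\infty);\varphi_0)\,\bX_1\cdots\bX_n.
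\]
\end{thm}

\begin{proof}
Let $\varphi$ be affine with slope $\nu$. Translation of the configurations by $1$ shows that moving the cut from $0$ to $1$ multiplies $I_\beta(\R;\varphi)$ by $x^\beta q^{(\beta,\beta)/2+(\nu,\beta)}$. For $\beta\ne0$ this factor is not $1$, whereas the sum is independent of the cut. Hence $\bI(\R;\varphi)=1$, so $\bI((-\infty,s);\varphi)$ is the inverse of $\bI([s,\infty);\varphi)$. Now (i) follows from \eqref{cut}. For (ii), cut at all the corners and apply (i) to each bounded piece.
\end{proof}

This proves Conjectures 2.6 and 2.9 of \cite{FFJMM}. It also proves the two-corner decomposition proposed at the end of Section 2.3 there, with one correction: in the factors belonging to the second corner, $z$ must be replaced by $q^{\nu_1}z$. We record the consequence
\begin{equation}\label{XI}
\bX^\nu=\bI^{-1}\,y^{-\nu}\,\bI\,y^\nu .
\end{equation}

\section{The recursion for Kac--Moody algebras}\label{sec:whit}

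In this section $\g$ is a symmetrizable Kac--Moody algebra with simple roots $\al_i$, and the $d_i$ are positive integers. We take an indeterminate $v$ and set $q=v^2$, $v_i=v^{d_i}$, $q_i=v_i^2$, $h_i=1$. Write
\[
z^\beta=q^{-(\la,\beta)},\qquad W_\beta=\tfrac12(\beta,\beta)-(\rho,\beta).
\]
The sum $I_\beta$ is the right hand side of \eqref{ferm}. It is a rational function of $q$ and the $z^{\al_i}$.

\subsection{Quantum groups and Verma modules}
The ground field $\K$ is generated by the rational powers of the independent variables $v$ and $v^{(\la,\al_i)}$. We use the conventions of \cite{Lu} for $U_v(\g)$, which agree with those of \cite{FFJMM}. In particular
\[
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v_i-v_i^{-1}},\qquad S(F_i)=-F_iK_i .
\]
The subalgebras $U^\pm=\bigoplus_{\ga\in Q_+}U^\pm_\ga$ generated by the $E_i$ and by the $F_i$ are presented by the Serre relations \cite[33.1.3]{Lu}. Here $U^\pm_\ga$ has weight $\pm\ga$. Define $\partial_i:U^+\to U^+$ by
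\[
\partial_iE_j=\delta_{ij},\qquad
\partial_i(bb')=v^{(\al_i,\ga')}\partial_i(b)\,b'+b\,\partial_i(b')\quad(b'\in U^+_{\ga'}).
\]
The common kernel of the $\partial_i$ is $\K$ \cite[1.2.15]{Lu}. The quasi-$R$ matrix $\Theta=\sum_\ga\Theta_\ga$ has $\Theta_\ga\in U^-_\ga\otimes U^+_\ga$ and $\Theta_0=1$. By \cite[1.2.13, 4.1.2]{Lu} it satisfies
\begin{equation}\label{dTheta}
(1\otimes\partial_i)\Theta=c_i\,\Theta\,(F_i\otimes1),\qquad c_i=v_i^{-1}-v_i .
\end{equation}
The element $\Omega=m(S\otimes1)\Theta$ satisfies \cite[6.1]{Lu}
\begin{equation}\label{Omega}
E_i\Omega=K_i^2\,\Omega E_i,\qquad \Omega F_i=F_iK_i^2\,\Omega .
\end{equation}

Let $V=\bigoplus_\beta V_\beta$ be the Verma module with highest vector $\one$ of weight $\la$. Its Shapovalov form is given by $(\one,\one)=1$ and $(F_iw,w')=(w,E_iw')$. By \eqref{Omega}, $\Omega$ acts on $V_\beta$ as $(z^\beta q^{W_\beta})^{-1}$. Since $\Omega$ fixes singular vectors, there are none in $V_\beta$ for $\beta\ne0$. Hence the form is non-degenerate. The dual module of \cite{FFJMM} is identified with $V$ by $\bar E_i=E_i$, $\bar F_i=F_i$, $\bar K_\mu=K_\mu^{-1}$.

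\subsection{Quivers and Whittaker vectors}
Given rational numbers $r_{ij}$ $(i\ne j)$ with $r_{ij}+r_{ji}=-(\al_i,\al_j)$, define a bilinear form by
\[
\eu{\al_i}{\al_i}=d_i,\qquad \eu{\al_i}{\al_j}=-r_{ij}.
\]
Then $\eu\al\ga+\eu\ga\al=(\al,\ga)$. We call $\Gamma=(r_{ij})$ a \emph{quiver} if $r_{ij}\in d_i\Z_{\ge0}$ for all $i\ne j$, and we draw an arrow $i\to j$ when $r_{ij}>0$. In finite type a quiver is just an orientation of the Dynkin graph.

\begin{lem}\label{lem:chi}
A linear map $\chi:U^+\to\K$ with
\[
\chi(1)=1,\quad \chi(E_i)=\frac1{1-q_i},\quad
\chi(bb')=v^{\eu{\ga'}\ga}\chi(b)\chi(b')\quad(b\in U^+_\ga,\ b'\in U^+_{\ga'})
\]
exists if and only if $\Gamma$ is a quiver. In this case $\chi$ vanishes on $U^+_\beta\cap\ker\partial_i$ whenever $\eu{\al_i}\beta>0$.
\end{lem}

\begin{proof}
The rules define $\chi$ on the free algebra. For $b$ of degree $\ga$, put $\ad_ib=E_ib-v^{(\al_i,\ga)}bE_i$. Then
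\[
\chi(\ad_ib)=v^{\eu\ga{\al_i}}\bigl(1-q^{\eu{\al_i}\ga}\bigr)\chi(E_i)\chi(b).
\]
Hence $\chi(\ad_i^mE_j)=0$ if and only if $r_{ij}\in\{0,d_i,\dots,(m-1)d_i\}$. The Serre relations are $\ad_i^mE_j=0$ with $m=1-(\al_i,\al_j)/d_i$. This proves the first assertion.

Let $B\subset U^+$ be the subalgebra generated by the $\ad_i^mE_j$ with $j\neq i$ and $m\ge0$. The subalgebra $\ker\partial_i$ is stable under $\ad_i$, so it contains $B$. As $\ad_i$ is a skew derivation, $E_iB\subset B+BE_i$, and so $U^+=\sum_kBE_i^k$. For $b_k\in B$, the map $\partial_i^n$ sends $\sum_{k\le n}b_kE_i^k$ to a non-zero multiple of $b_n$. Therefore $\ker\partial_i=B$. Finally, $\chi$ is non-zero on a product of the generators of $B$ only if each factor has a degree $\ga$ with $\eu{\al_i}\ga\le0$.
\end{proof}

The map $\chi$ is a form of the familiar homomorphism from $U^+$ to a quantum polynomial ring (see \cite{Et}).

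Fix two quivers $\Gamma$ and $\Gamma'$, with forms $\eu\cdot\cdot$ and $\eu\cdot\cdot'$. Define $\theta_\beta,\bar\theta_\beta\in V_\beta$ by $\theta_0=\bar\theta_0=\one$ and
\begin{equation}\label{whit}
E_i\theta_{\beta+\al_i}=\frac{v^{\eu{\al_i}\beta}}{1-q_i}\,\theta_\beta,\qquad
E_i\bar\theta_{\beta+\al_i}=\frac{v^{-\eu{\al_i}\beta'}}{1-q_i^{-1}}\,\bar\theta_\beta .
\end{equation}
By non-degeneracy of the form, the first system is equivalent to $b\theta_\ga=\chi(b)\one$ for all $b\in U^+_\ga$, and it has a unique solution. The second is treated in the same way, with $v$ replaced by $v^{-1}$ in Lemma \ref{lem:chi}. Set
\[
J_\beta=v^{-(\beta,\beta)/2+(\la,\beta)}(\theta_\beta,\bar\theta_\beta).
\]

In \cite{Sev} and \cite{FFJMM}, a Whittaker vector is a joint eigenvector of operators $E_iK_{\nu_i}$ with non-zero eigenvalues. Given such a vector, put $r_{ji}-r_{ij}=(\nu_i,\al_j)-(\nu_j,\al_i)$. The matrix $(\nu_i,\al_j)-\eu{\al_i}{\al_j}$ is symmetric, so a rescaling of the weight components brings the vector to the form \eqref{whit}. Lemma \ref{lem:chi} forces $(r_{ij})$ to be a quiver. The dual vector with the same data is rescaled by the reciprocal factors. Thus all Whittaker vectors are covered, and the case $\Gamma'=\Gamma$ gives the function $J^\la_\beta$ of \cite{FFJMM}.

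\subsection{The main theorem}
Put $\varpi(\al,\ga)=\eu\al\ga-\eu\al\ga'$. This form is skew-symmetric. Let $\mathbb T$ be the $\K$-algebra of series $\sum_{\beta\in Q_+}a_\beta y^\beta$ with $y^\al y^\ga=v^{\varpi(\al,\ga)}y^{\al+\ga}$. For $\La=\sum\La_\ga y^\ga\in\mathbb T$, write $[y^\ga]\La=\La_\ga$ and
\[
\La^{[\beta]}=\sum_\ga q^{(\rho,\ga)-\eu\ga\beta}\La_\ga y^\ga .
\]

\begin{thm}\label{thm:main}
Let $\g$ be any symmetrizable Kac--Moody algebra, and let $\Gamma,\Gamma'$ be any quivers. There is a unique $\La\in\mathbb T$ with $\La_0=1$ such that
\begin{align}
[y^\beta]\bigl((y_i;q_i)_\infty\La\bigr)&=0\quad\text{whenever }\eu{\al_i}\beta>0,\label{A}\\
[y^\beta]\bigl((\La^{[\beta]})^{-1}\La\bigr)&=0\quad\text{whenever }\beta\ne0.\label{B}
\end{align}
The functions $J_\beta$ are determined by $J_0=1$ and
\begin{equation}\label{rec}
J_\beta=\sum_{\al+\ga=\beta}v^{\varpi(\ga,\al)}\La_\ga\,z^\al q^{W_\al}J_\al .
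\end{equation}
If $\Gamma$ has no oriented cycle, number the vertices so that $r_{ij}=0$ for $i<j$. Then $\La=e_1e_2\cdots e_l$. In this case $J_\beta$ is the sum \eqref{ferm} with each term multiplied by
$v^{\sum m_{i,t}m_{j,t'}\varpi(\al_i,\al_j)}$, where the exponent is summed over $(t,i)<(t',j)$ in the lexicographic order.
\end{thm}

For $\Gamma'=\Gamma$ the algebra $\mathbb T$ is commutative, and we can solve the equations explicitly. Set
\[
\mathcal C=\{\beta\in Q_+\setminus\{0\}\mid \eu{\al_i}\beta\le0\text{ for all }i\},\qquad
c\Bigl(\beta,\sum_ik_i\al_i\Bigr)=\prod_i\frac{(q^{d_i-\eu{\al_i}\beta};q_i)_{k_i}}{(q_i;q_i)_{k_i}}.
\]
Note that $W_\beta=\eu\beta\beta-(\rho,\beta)<0$ on $\mathcal C$.

A \emph{labelled tree} is a plane rooted tree with a label $\beta_a\in\mathcal C$ at each vertex $a$, subject to two conditions. Each child $a'$ of $a$ has $\beta_{a'}\ne\beta_a$, and $\eta_a=\beta_a-\sum_{a'}\beta_{a'}$ lies in $Q_+$, the sum being over the children. Let $n_a$ be the number of children of $a$. There are finitely many labelled trees with a given label at the root.

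\begin{thm}\label{thm:cycle}
Let $\Gamma'=\Gamma$, and write $\La=M\,e_1\cdots e_l$.

{\rm(i)} Formula \eqref{ferm} holds for all $\beta$ if and only if $\Gamma$ has no oriented cycle.

{\rm(ii)} For any $\Gamma$, the following sum over labelled trees holds:
\[
\log M=\sum_T y^{\beta_{\rm root}}\prod_{a\in T}\Biggl(\frac{-c(\beta_a,\eta_a)}{n_a!\,(1-q^{-W_{\beta_a}})}
\prod_{a'\text{ child of }a}\bigl(1-q^{(\rho,\beta_{a'})-\eu{\beta_{a'}}{\beta_a}}\bigr)\Biggr).
\]

{\rm(iii)} Let $\Gamma$ be the cyclic quiver, with $d_i=r_{i,i+1}=1$ for $i\in\Z/n\Z$, $n\ge2$, and no other arrows. Put $\delta=\sum\al_i$ and $\kappa=q^{-(\la+\rho,\delta)}$. Then $M=(y^\delta;q^n)_\infty$ and
\[
\sum_\beta J_\beta y^\beta=\prod_{j,k\ge0}(1-q^{nj}\kappa^ky^\delta)\cdot\sum_\beta I_\beta y^\beta .
\]
\end{thm}

The quivers in (iii) are the only ones of affine type with an oriented cycle.

For $\Gamma'=\Gamma$, let $F^\la=\sum J_\beta y^\beta$, and let $\tau$ act on $\mathbb T$ linearly by $\tau y^\beta=z^\beta q^{W_\beta}y^\beta$. Then \eqref{rec} reads $F^\la=\La\cdot\tau F^\la$. By \cite[Proposition 4.3]{FFJMM}, the functions $X^{\la_1,\la_2}_\beta$ of that paper are the coefficients of $F^{\la_1}\cdot\tau F^{\la_2}=F^{\la_1}F^{\la_2}/\La$. They are therefore symmetric in $\la_1,\la_2$, which is Conjecture 4.6 there.

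\subsection{Derivation of the recursion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\beta\ne0$ is not in $\mathcal C$, then \eqref{A} expresses $\La_\beta$ through lower coefficients. If $\beta\in\mathcal C$, then \eqref{B} does so, because $\La_\beta$ enters it with the non-zero factor $1-q^{-W_\beta}$. This proves uniqueness. We now construct $\La$ from $\Theta$.

\emph{Step 1: the recursion.}
For $u\in U^-_\ga$, put $\bar\chi(u)=(u\one,\bar\theta_\ga)$. For $b\in U^+_\ga$ and $w\in V_\al$, equations \eqref{whit} give
\begin{equation}\label{shift}
b\,\theta_{\al+\ga}=v^{\eu\ga\al}\chi(b)\,\theta_\al,\qquad
(uw,\bar\theta_{\al+\ga})=v^{-\eu\ga\al'}\bar\chi(u)\,(w,\bar\theta_\al).
\end{equation}
The element $S(u)K_\ga^{-1}$ lies in $U^-_\ga$. Put $\psi(u)=\bar\chi(S(u)K_\ga^{-1})$. Then
\[
\psi(F_i)=\frac{q_i}{1-q_i},\qquad
\psi(uu')=v^{-(\ga,\ga')-\eu{\ga'}\ga'}\psi(u)\psi(u')\quad(u'\in U^-_{\ga'}).
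\]
Let $\sigma$ be the anti-automorphism of $U^-$ fixing the $F_i$. Define two functionals on $U^-_\ga\otimes U^+_\ga$ by
\[
\phi(u\otimes b)=v^{(\ga,\ga)/2-2(\rho,\ga)}\psi(u)\chi(b),\qquad \phi^*=\phi\circ(\sigma\otimes1).
\]
For $A\in U^-_\ga\otimes U^+_\ga$ and $A'\in U^-_\al\otimes U^+_\al$ we obtain
\begin{equation}\label{mult}
\phi(AA')=v^{\varpi(\al,\ga)}\phi(A)\phi(A'),\qquad
\phi^*(AA')=v^{\eu\al\ga-\eu\ga\al'}\phi^*(A)\phi^*(A').
\end{equation}
Thus $\Phi(A)=\phi(A)y^\ga$ is an anti-homomorphism to $\mathbb T$. Define $\La=\Phi(\Theta)$.

For $\beta=\al+\ga$, \eqref{shift} gives
\[
(S(u)b\,\theta_\beta,\bar\theta_\beta)=v^{\varpi(\ga,\al)+(\ga,\la-\al)}\psi(u)\chi(b)\,(\theta_\al,\bar\theta_\al).
\]
After multiplication by $v^{(\beta,\beta)/2-(\la+2\rho,\beta)}$, the right hand side becomes $v^{\varpi(\ga,\al)}\phi(u\otimes b)z^\al q^{W_\al}J_\al$. Sum over the terms $u\otimes b$ of $\Theta$. Since $\Omega\theta_\beta=(z^\beta q^{W_\beta})^{-1}\theta_\beta$, the left hand side becomes $J_\beta$. This proves \eqref{rec}. The recursion determines $J_\beta$ because $z^\beta q^{W_\beta}\ne1$ for $\beta\ne0$.

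\emph{Step 2: equation \eqref{A}.}
Let $\Theta^{(i)}=\sum_n\Theta_{n\al_i}$. By \eqref{dTheta},
\[
\Theta_{\al_i}=c_iF_i\otimes E_i,\qquad
\Theta_{n\al_i}=\frac{(1-q_i)^n}{(q_i;q_i)_n}\,\Theta_{\al_i}^n .
\]
As $\phi(\Theta_{\al_i})=1/(1-q_i)$, we get $\Phi(\Theta^{(i)})=e_i$. Write $\Theta=\Theta'\Theta^{(i)}$. Both $\Theta$ and $\Theta^{(i)}$ satisfy \eqref{dTheta} for this $i$, so the Leibniz rule gives
\[
\bigl((1\otimes\partial_i)\Theta'\bigr)\sum_nq_i^n\Theta_{n\al_i}=0 .
\]
Hence the second tensor factors of $\Theta'$ lie in $\ker\partial_i$. Since $e_i^{-1}\La=\Phi(\Theta')$, Lemma \ref{lem:chi} proves \eqref{A}.

\emph{Step 3: equation \eqref{B}.}
Let $|\ga|$ be the height of $\ga$, and put $\Xi_\ga=(-1)^{|\ga|}v^{W_\ga}(\sigma\otimes1)\Theta_\ga$. From \eqref{dTheta} and $W_{\ga+\al_i}=W_\ga+(\ga,\al_i)$ we get
\[
(1\otimes\partial_i)\Xi_{\ga+\al_i}=-c_i\,v^{(\ga,\al_i)}(F_i\otimes1)\,\Xi_\ga .
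\]
With $\Xi=\sum\Xi_\ga$, it follows that $(1\otimes\partial_i)(\Theta\Xi)=0$ for all $i$. Hence $\Theta\Xi=1$. Write $\La^{-1}=\sum N_\ga y^\ga$. Then $N_\ga=\phi(\Xi_\ga)$, and therefore
\[
\phi^*(\Theta_\ga)=(-1)^{|\ga|}v^{-W_\ga}N_\ga,\qquad
\phi^*(\Xi_\al)=(-1)^{|\al|}v^{W_\al}\La_\al .
\]
Apply $\phi^*$ to the component of $\Theta\Xi$ of degree $\beta\ne0$. By \eqref{mult},
\[
\sum_{\al+\ga=\beta}v^{\eu\al\ga-\eu\ga\al'+W_\al-W_\ga}N_\ga\La_\al=0 .
\]
Since $W_\beta=W_\al+W_\ga+(\al,\ga)$, the exponent equals $W_\beta+\varpi(\ga,\al)+2(\rho,\ga)-2\eu\ga\beta$. This is \eqref{B}.

\emph{Step 4: quivers without oriented cycles.}
With the chosen numbering, $\eu{\al_1}\beta=d_1m_1$ for $\beta=\sum m_i\al_i$. By \eqref{A}, $e_1^{-1}\La$ does not involve $y_1$, so $\La=e_1\cdot\La|_{y_1=0}$. Repeating this for $2,\dots,l$ gives $\La=e_1\cdots e_l$. Iteration of \eqref{rec} in power series in the $z^{\al_i}$ gives the stated sum.
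\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
We have $M=(e_i^{-1}\La)\prod_{j\ne i}e_j^{-1}$, and every factor is supported in the half-space $\eu{\al_i}\cdot\le0$. This holds for all $i$, so $\log M=\sum_{\ga\in\mathcal C}\mu_\ga y^\ga$. By the $q$-binomial theorem, \eqref{B} reads
\[
[y^\beta]\Biggl(\exp\Bigl(\sum_{\ga\in\mathcal C}\bigl(1-q^{(\rho,\ga)-\eu\ga\beta}\bigr)\mu_\ga y^\ga\Bigr)\sum_{\eta\in Q_+}c(\beta,\eta)y^\eta\Biggr)=0 .
\]
Expanding the exponential, solving for $\mu_\beta$ and iterating gives (ii).

By \eqref{rec}, $J_\beta|_{z=0}=\La_\beta$. Comparing \eqref{rec} with \eqref{Irec}, we see that \eqref{ferm} holds for all $\beta$ exactly when $M=1$. This is the case if there is no oriented cycle. Otherwise choose a shortest cycle $i_1\to\dots\to i_n\to i_{n+1}=i_1$. There are no further arrows between its vertices. The support of an element of $\mathcal C$ has no sink, so it contains a cycle. Hence $\beta=\sum_k\al_{i_k}$ is a minimal element of $\mathcal C$. With $r_k=r_{i_k,i_{k+1}}$, part (ii) gives
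\[
\mu_\beta=-\frac1{1-q^{r_1+\dots+r_n}}\prod_{k=1}^n\frac{1-q^{r_k}}{1-q_{i_k}}\ne0 .
\]
This proves (i).

In (iii) we have $\mathcal C=\Z_{>0}\delta$ and $\eu\cdot\delta=0$. So $M$ is a series in $p=y^\delta$, and for all $k$
\[
\frac{\La}{\La^{[k\delta]}}=\frac{M(p)}{M(q^np)}\prod_i\frac1{1-y_i}.
\]
The equations \eqref{B} for $\beta=k\delta$ therefore say that $M(p)=(1-p)M(q^np)$. This gives $M$. The last formula follows from \eqref{rec}, since $\tau(pf)=\kappa p\,\tau f$.
\end{proof}

\subsection{Periodic Toda Hamiltonians}
Let $\g$ be affine with null root $\delta$, and let $\Gamma'=\Gamma$. Put $p=y^\delta$ and $\kappa=q^{-(\la+\rho,\delta)}$. The critical level is $(\la+\rho,\delta)=0$.

Consider a formal sum $\zeta=\sum uK_\mu b$, where $u\in U^-_\ga$, $b\in U^+_\ga$ and $\mu\in\mathbb Q\otimes Q$, with finitely many terms for each $\ga$. Its radial part is the operator
\[
H_\zeta\,y^\al=\sum\bar\chi(u)\chi(b)\,v^{(\mu+\ga,\la-\al)-(\ga,\ga)/2}\,y^{\al+\ga}.
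\]
By a periodic Toda Hamiltonian we mean $H_\zeta$ for an element $\zeta$ which is central at the critical level. This is the construction of \cite[Section 4]{Et} in our normalization.

\begin{thm}\label{thm:toda}
The coefficients of the ratio
\[
\Psi=\Bigl(\sum_\beta I_\beta y^\beta\Bigr)\Big/\Bigl(\sum_{k\ge0}I_{k\delta}\,p^k\Bigr)
\]
are regular at a generic $\la$ of critical level. There, $\Psi$ is an eigenfunction of every periodic Toda Hamiltonian, with eigenvalue a power series in $p$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:cycle}, $\Psi=F^\la/f(p)$ with $f=\sum J_{k\delta}p^k$. Hence
\[
\La\cdot\tau\Psi=\varepsilon(p)\Psi,\qquad \varepsilon(p)=f(p)/f(\kappa p),
\]
and $\Psi_{k\delta}=0$ for $k>0$. For $\beta\notin\Z\delta$, the coefficient of $y^\beta$ expresses $(z^\beta q^{W_\beta}-1)\Psi_\beta$ through coefficients of $\Psi$ and $\varepsilon$ of smaller height. For $\beta=k\delta$ it expresses $[p^k]\varepsilon$ in the same way. The factors $z^\beta q^{W_\beta}-1$ with $\beta\notin\Z\delta$ are non-zero at a generic critical $\la$. So $\Psi$ and $\varepsilon$ are regular there.

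Fix such a $\la$. We claim that $H_\zeta$ commutes with $\La\tau$. Take the modified quantum group with idempotents $1_\al$ for the weights $\la-\al$, $\al\in Q$ (see \cite[Chapter 23]{Lu}). Let $\dot U$ be its quotient by the ideal generated by the $1_\al$ with $\al\notin Q_+$. Then $\dot U=\bigoplus_{\al\in Q_+}U^-\otimes1_\al\otimes U^+$. Consider the functionals $\xi$ on $\dot U$ such that, for all $a\in\dot U$,
\[
\xi(a1_\al E_i)=\frac{v^{\eu{\al_i}\al}}{1-q_i}\,\xi(a1_\al),\qquad
\xi(F_i1_\al a)=\frac{v^{-\eu{\al_i}\al}}{1-q_i^{-1}}\,\xi(1_\al a).
\]
By Lemma \ref{lem:chi}, the map $\xi\mapsto\sum v^{-(\al,\al)/2+(\la,\al)}\xi(1_\al)y^\al$ identifies them with arbitrary power series. The families $\zeta1_\al$ and $z^\al q^{W_\al}\Omega1_\al$ are central, the latter by \eqref{Omega}. They therefore act on these functionals by commuting operators. The computation of Step 1 shows that these operators are $H_\zeta$ and $\La\tau$.

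Both operators commute with multiplication by $p$. Let $\varepsilon_\zeta(p)$ be the part of $H_\zeta\Psi$ supported on $\Z\delta$. Then $H_\zeta\Psi-\varepsilon_\zeta\Psi$ is killed by $\La\tau-\varepsilon$ and has no terms on $\Z\delta$. A lowest non-zero term $y^\beta$ would force $z^\beta q^{W_\beta}=1$, which is impossible. So the difference is zero.
\end{proof}

\section{Weyl group symmetry and vanishing of $X^\nu_\beta$}\label{sec:weyl}

\subsection{Statements}
We return to the setting of Section \ref{sec:sums}. Call an index $i$ \emph{real} if $d_i>0$, $q_i=q^{h_id_i}$ and, with $\al_i^\vee=\al_i/d_i$,
\[
(\al_i^\vee,\al_j)\in\Z_{\le0},\qquad (\al_i^\vee,\al_j)\,h_j\in h_i\Z\qquad(j\ne i).
\]
Let $\sW$ be the group generated by the reflections $s_i$ in the real $\al_i$. It acts on $\F$ by $w(x^\xi)=x^{w\xi}$. For a symmetrizable Kac--Moody algebra with integer $d_i$, all indices are real in each of the two cases
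\begin{equation}\label{cases}
h_i=1,\ q_i=q^{d_i}\ \text{ for all }i,\qquad\text{or}\qquad h_i=1/d_i,\ q_i=q\ \text{ for all }i.
\end{equation}
Introduce the commuting operators
\[
\bD_\nu=\bI^{-1}y^{-\nu}\,\bI=\sum_{\mu\in\nu-Q_+}y^{-\mu}D^\nu_\mu ,
\]
and set $D^\nu_\mu=0$ for $\mu\notin\nu-Q_+$. By \eqref{XI}, $D^\nu_{\nu-\beta}(\la)=X^\nu_\beta(\la+\nu)$. In finite type, operators of this kind and their $\tau$-translates are known as $q$-Whittaker limits of Macdonald operators (see \cite{DK1}). Put
\[
u_i=x^{h_i\al_i},\qquad g_n(u;q)=\frac1{(qu;q)_n\,(q^{1-n}u^{-1};q)_n}\quad(n\in\Z).
\]

\begin{thm}\label{thm:weyl}
Let $i$ be real and $(\nu,\al_i^\vee)\in\Z_{\ge0}$. Then for all $\mu\in\nu+Q$,
\[
D^\nu_{s_i\mu}=g_{(\mu,\al_i^\vee)}(u_i;q_i)\;s_i(D^\nu_\mu).
\]
\end{thm}

Call $\nu$ \emph{dominant} if $(\nu,\al_i)\ge0$ for all $i$ and $(\nu,\al_i^\vee)\in\Z$ for real $i$. For $\beta\in Q_+$, call $\mu=\nu-\beta$ \emph{admissible} if it is dominant and every connected component of the support of $\beta$ contains an index $i$ with $(\nu,\al_i)>0$.

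\begin{thm}\label{thm:vanish}
Suppose that $C_{ij}\le0$ for $i\ne j$, and that every index with $C_{ii}>0$ is real. Let $\nu$ be dominant. Then $X^\nu_\beta\ne0$ if and only if $\sW(\nu-\beta)$ contains an admissible element. For a symmetrizable Kac--Moody algebra, in either case \eqref{cases}, this holds if and only if $\nu-\beta$ is a weight of $L(\nu)$.
\end{thm}

\begin{cor}\label{cor:prod}
In either case \eqref{cases}, put $h_\al=h_i$ and $q_\al=q_i$ for a real root $\al\in\sW\al_i$. Let $\nu$ and $\mu\in\nu+Q$ be dominant, and let $w\in\sW$. Then
\[
D^\nu_{w\mu}=w(D^\nu_\mu)\prod_{\al}g_{-(w\mu,\al^\vee)}(x^{h_\al\al};q_\al),
\]
where $\al$ runs over the positive real roots with $(w\mu,\al)<0$.
\end{cor}

Since $D^\nu_\nu=1$, the corollary evaluates the sum at every extremal weight as a finite product.

\subsection{Reduction to rank one}\label{ss:rankone}
Fix a real $i$, and write $h=h_i$, $u=u_i$, $\om=\al_i/2$ and $g_n(u)=g_n(u;q_i)$. Extend $s_i$ to the finite sums $\sum y^{-\mu}f_\mu$ with $(\mu,\al_i^\vee)\in\Z$ by
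\[
s_i(y^{-\mu}f)=y^{-s_i\mu}\,g_{(\mu,\al_i^\vee)}(u)\,s_i(f).
\]
This is an algebra automorphism, because $g_{n+n'}(u)=g_n(q_i^{n'}u)g_{n'}(u)$. It commutes with all $\tau^t$. Since $g_{-1}(u)g_1(u^{-1})=1$, it fixes
\[
B=y^{-\om}+y^{\om}g_1(u).
\]
Let $\mathcal S$ be the algebra generated by the $\tau^{kh}B$ with $k\in\Z$, and by the $y^\xi$, $x^\xi$ with $(\xi,\al_i)=0$. It consists of finite $s_i$-invariant sums and is stable under $\tau^{\pm h}$.

Let $\bA_t$ be obtained from $\bI([t,\infty))$ by setting $y_j=0$ for $j\ne i$, and let $\bA=\bA_0$. Then $\bA_{t+h}=\tau^h\bA_t$ and $\bA=e_i\,\tau^h\bA$. Also $\bA_t=\bA$ for $-h<t\le0$.

\begin{lem}\label{lem:rankone}
If $n=(\mu,\al_i^\vee)\in\Z_{\ge0}$ and $nt\in h\Z$, then $\bA_t^{-1}\,\tau^t(y^{-\mu})\,\bA_t\in\mathcal S$.
\end{lem}

\begin{proof}
By \cite[Proposition 2.10]{FFJMM}, $\bA=\sum_my_i^mA_m(u)$ with $A_m(u)^{-1}=(q_i;q_i)_m(q_iu;q_i)_m$. The elementary identity
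\[
A_m(u)=A_m(u/q_i)+A_{m-1}(q_iu)\,g_1(u)
\]
says that $\bA^{-1}y^{-\om}\bA=B$. As $y^{-\om}$ commutes with $e_i$, we also have $(\tau^h\bA)^{-1}y^{-\om}\,\tau^h\bA=B$. Hence $\bA^{-1}\tau^{-h}(y^{-\om})\bA=\tau^{-h}B$.

Applying a power of $\tau^h$, we may assume $-h<t\le0$. Then $k=-nt/h$ is an integer with $0\le k\le n$. Write $\mu=n\om+\xi$, so that $(\xi,\al_i)=0$. Up to a constant factor,
\[
\tau^t(y^{-\mu})=y^{-\xi}x^{-t\xi}\,(y^{-\om})^{n-k}\,\bigl(\tau^{-h}y^{-\om}\bigr)^k .
\]
The factor $y^{-\xi}x^{-t\xi}$ commutes with $\bA$, and the lemma follows.
\end{proof}

Define
\[
\bL_t=\bA_t^{-1}\,\tau^t\Bigl(\prod_{j\ne i,\ t\in h_j\Z}e_j\Bigr)\bA_t .
\]
Grade series by their total degree in the $y_j$, $j\ne i$. By Lemma \ref{lem:rankone} with $\mu=-\al_j$, every homogeneous component of $\bL_t$ lies in $\mathcal S$. For small $\epsilon>0$ we have $\bI(\{t\})=\bA_t\bL_t\bA_{t+\epsilon}^{-1}$. So \eqref{cut} gives
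\begin{equation}\label{tele}
\bI([r,r'))=\bA_r\Bigl(\prod_{r\le t<r'}\bL_t\Bigr)\bA_{r'}^{-1},
\end{equation}
where $t$ increases from left to right and only finitely many factors differ from $1$.

\begin{proof}[Proof of Theorem \ref{thm:weyl} and Corollary \ref{cor:prod}]
Let $\mathbf N=\bA^{-1}\bI$ and $\bL=\prod_{0\le t<1}\bL_t$. By \eqref{Irec} and \eqref{tele}, $\mathbf N=\bL\cdot\tau\mathbf N$. The components of degree zero are $1$. In degree $k>0$ we have
\[
(1-\tau)\mathbf N^{(k)}=\sum_{j=1}^k\bL^{(j)}\,\tau\mathbf N^{(k-j)} .
\]
On series of degree $k$, the map $1-\tau$ multiplies each coefficient by a non-zero element of $\F$, and it commutes with $s_i$. By induction, each $\mathbf N^{(k)}$ is finite and $s_i$-invariant. By Lemma \ref{lem:rankone}, the same is true of the components of
$\bD_\nu=\mathbf N^{-1}(\bA^{-1}y^{-\nu}\bA)\mathbf N$. Comparing the coefficients of $y^{-s_i\mu}$ proves the theorem.

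The corollary follows by induction on the length of $w$, since $s_i$ permutes the positive real roots other than $\al_i$.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
By Theorem \ref{thm:weyl}, the set of $\mu$ with $D^\nu_\mu\ne0$ is a $\sW$-stable subset of $\nu-Q_+$. In any of its orbits, choose $\mu=\nu-\beta$ with $\beta$ of least height. Then $(\mu,\al_i)\ge0$ for real $i$. For the other $i$ this holds because $(\al_i,\al_j)\le0$ for all $j$.

Suppose that some component of the support of $\beta$ is orthogonal to $\nu$. Set $y_j=0$ outside the support of $\beta$. Then $\bI=\bI_1\bI_2$, where $\bI_1$ is the sum for this component and $\bI_2$ is the sum for the rest of the support. The factor $\bI_1$ commutes with $y^\nu$, so it cancels in \eqref{XI}. Thus $X^\nu_\beta=0$, a contradiction. Hence $\mu$ is admissible.

Conversely, let $\mu=\nu-\beta$ be admissible, with $\beta=\sum m_i\al_i$. We evaluate $X^\nu_\beta$ at $\la+\rho=(\nu+\beta)/2$. Both integrands in \eqref{E} then equal $\frac12(\eta,\eta+\mu)$. For $0<\eta\le\beta$, write $\eta=\sum t_im_i\al_i$ with $0\le t_i\le1$. A rearrangement familiar from Kac's work on quivers \cite{Ka1} gives
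\[
(\eta,\eta+\mu)=\sum_it_i^2m_i(\nu,\al_i)+\sum_i(t_i-t_i^2)m_i(\mu,\al_i)-\sum_{i<j}C_{ij}m_im_j(t_i-t_j)^2 .
\]
Every term contributes non-negatively. If all of them vanished, $t_i$ would be constant on each component of the support of $\beta$ and zero at one of its indices. This would give $\eta=0$. Hence $(\eta,\eta+\mu)>0$.

All the geometric series defining $X^\nu_\beta$ therefore converge at this point. The rational function is regular there, and its value is a sum of positive terms. So $X^\nu_\beta\ne0$, and Theorem \ref{thm:weyl} extends this to the whole orbit. The last assertion is the description of the weights of $L(\nu)$ in \cite[Proposition 11.2]{Ka2}.
\end{proof}

\section{Blowup equations}\label{sec:blowup}

\subsection{The instanton partition function}
Let $G$ be a simple complex algebraic group with root system $R$, highest root $\vt$ and dual Coxeter number $h^\vee$. Normalize the form by $(\vt,\vt)=2$, and let $Q^\vee\subset\Z R$ be the coroot lattice. Take $\h=\R R\oplus\R\delta\oplus\R\om_0$, where $\delta$ and $\om_0$ are isotropic and orthogonal to $R$, and $(\delta,\om_0)=1$.

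Let $\al_1,\dots,\al_r$ be the simple \emph{coroots} of $G$, and let $\al_0=\delta-\vt$. We use the second case of \eqref{cases}. Thus $h_0=1$, and all Pochhammer symbols have base $q$. The vectors $h_\al\al=\al^\vee$ of Corollary \ref{cor:prod} are the positive affine roots $a+j\delta$ with $a\in R$. From now on $x$ stands for the collection $(x^a)_{a\in R}$, and $(c^\ga x)^a=c^{(\ga,a)}x^a$. Put $\kappa=x^\delta$.

The symbols $q_1,q_2$ now denote new variables. Define rational functions $Z_n(x;q_1,q_2)$ and their generating series by
\[
Z_n(x;\kappa,q/\kappa)=D^{\om_0}_{\om_0-n\delta},\qquad
Z(x;q_1,q_2;p)=\sum_{n\ge0}Z_n(x;q_1,q_2)\,p^n .
\]
Since $\delta$ is orthogonal to $Q$, formula \eqref{I} takes the following form, with $q=q_1q_2$ and $N_i=\sum_ttm_{i,t}$:
\begin{gather*}
Z_n=\sum_{\sum_t\ga^{(t)}=n\delta}\frac{q^{\Delta}\,(q_1/q_2)^{N_0/2}\,x^{N_1\al_1+\dots+N_r\al_r-N_0\vt}}{\prod_{i,t}(q;q)_{m_{i,t}}},\\
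\Delta=\frac12\sum_t|t|\,m_{0,t}-\frac12\sum_{t<t'}|t-t'|\,(\ga^{(t)},\ga^{(t')}).
\end{gather*}
This is the monopole formula of \cite{CFHM}: a particle of color $i$ at the point $t$ has magnetic charge $d_it$. For $\ga\in Q^\vee$ put
\[
\ell_\ga(x;q_1,q_2)=\prod_{a\in R}\Biggl(\prod_{\substack{j,k\ge0\\ j+k<(a,\ga)}}(1-q_1^{-j}q_2^{-k}x^{-a})
\prod_{\substack{j,k\ge1\\ j+k\le(a,\ga)}}(1-q_1^jq_2^kx^a)\Biggr).
\]

\begin{thm}\label{thm:blowup}
For every simple $G$, the series $Z$ is symmetric in $q_1,q_2$. For every integer $0\le d\le h^\vee$,
\begin{equation}\label{blowup}
\begin{split}
Z(x;q_1,q_2;p)=\sum_{\ga\in Q^\vee}&\frac{\bigl((q_1q_2)^{-d}p\bigr)^{(\ga,\ga)/2}\,x^{-d\ga}}{\ell_\ga(x;q_1,q_2)}\\
&\times Z\bigl(q_1^\ga x;q_1,q_2/q_1;q_1^{-d}p\bigr)\,Z\bigl(q_2^\ga x;q_2,q_1/q_2;q_2^{-d}p\bigr).
\end{split}
\end{equation}
The equations for $d=0,1,2$, together with $Z_0=1$, determine $Z$.
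\end{thm}

\subsection{The operator of the highest root}
Let $\F'=\R(x,\kappa)$ and $p=y^\delta$. Let $\mathcal D'$ be the algebra of power series in $p$ whose coefficients are finite sums of terms $y^\mu f$, with $\mu\in Q^\vee+\Z\om_0$ and $f\in\F'$. The element $p$ is central in $\mathcal D'$. Set
\[
\Pi=\prod_{a\in R_+}\frac1{(qx^a;q)_\infty}.
\]
The algebra $\mathcal D'$ acts on $\Pi\,\F'[[p]]$ from the right, $p$-linearly, by $(\phi\cdot y^\mu f)(\la)=\phi(\la-\mu)f(\la)$. In particular,
\begin{equation}\label{Pi}
\Pi\cdot y^\ga=\Pi\prod_{a\in R_+}(qx^a;q)_{(a,\ga)}\qquad(\ga\in Q^\vee).
\end{equation}
A bar will denote objects built from the indices $1,\dots,r$ only. Let $\bar\bD=\bar\bI^{-1}y^{-\vt}\,\bar\bI$. The vector $\vt$ is the dominant short coroot. By Theorem \ref{thm:vanish}, $\bar\bD$ is a finite sum supported on $\bar\sW\vt\cup\{0\}$.

\begin{lem}\label{lem:gap}
We have $\Pi\cdot\tau^{-t}\bar\bD=0$ for $t=1,\dots,h^\vee-1$.
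\end{lem}

\begin{proof}
Put $f(t)=(\Pi\cdot\tau^t\bar\bD)/\Pi$ for $t\in\Z$, and $\bar\bI_+=\bar\bI((0,\infty))$. Since $\bar\bI=e_1\cdots e_r\bar\bI_+$, we have $y^{-\vt}\bar\bI_+=\bar\bI_+\bar\bD$. Multiply this on the right by a common denominator of the coefficients of $\bar\bD$, and apply both sides to the constant power series $1$. By Proposition \ref{prop:app}, $1\cdot\bar\bI_+=\Pi$. Hence $f(0)=1$.

For $\ga\in\bar\sW\vt$, Corollary \ref{cor:prod} and \eqref{Pi} give
\[
\frac{\Pi\cdot y^{-\ga}\bar D^\vt_\ga}{\Pi}
=\prod_{\substack{a\in R\\(a,\ga)>0}}\frac1{(q^{1-(a,\ga)}x^a;q)_{(a,\ga)}}
=\frac1{1-q^{-1}x^\ga}\prod_{\substack{a\in R\\(a,\ga)>0}}\frac1{1-x^a},
\]
because $(a,\ga)\le1$ for $a\ne\ga$. The automorphism $\tau^t$ multiplies this term by $(qx^{-\ga})^t$ and fixes the term with $\ga=0$. Therefore
\[
f(t)-f(t-1)=q^t\sum_{\ga\in\bar\sW\vt}\frac{x^{-t\ga}}{\prod_{(a,\ga)>0}(1-x^a)} .
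\]
By the Atiyah--Bott formula, the sum is the equivariant Euler characteristic of $\mathcal O(t)$ on the closed $G$-orbit in $\mathbb P(\operatorname{Lie}G)$. The roots $a$ with $(a,\vt)>0$ add up to $(h^\vee-1)\vt$, so the canonical bundle of this orbit is $\mathcal O(1-h^\vee)$. By the Kodaira vanishing theorem, the sum is $1$ for $t=0$ and is $0$ for $1-h^\vee<t<0$. Thus $f(-1)=f(-2)=\dots=f(1-h^\vee)=0$.
\end{proof}

\subsection{Derivation of the equations}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
We first derive the equations with an auxiliary series $\widetilde Z$ in two of the three places. Then we show that $\widetilde Z=Z$.

\emph{Step 1.}
Put $\bK=\bar\bI^{-1}\bI$ and $Y=\bar\bI^{-1}y_0\bar\bI=p\bar\bD$. Since $\bI([0,1))=e_0\,\bar\bI([0,1))$, equation \eqref{Irec} gives
\begin{equation}\label{K}
\bK=(Y;q)_\infty^{-1}\;\tau\bK .
\end{equation}
Induction on the degree in $p$ shows that $\bK\in\mathcal D'$. Define $\widetilde Z=\sum\widetilde Z_n(x;q,\kappa)p^n$ by $\Pi\cdot\bK=\Pi\widetilde Z$. The $\widetilde Z_n$ are rational functions, and $\widetilde Z_0=1$. By \eqref{K},
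\[
\tau^{-k}\bK=(\tau^{-k}Y;q)_\infty^{-1}\cdots(\tau^{-1}Y;q)_\infty^{-1}\,\bK .
\]
So Lemma \ref{lem:gap} gives
\begin{equation}\label{stable}
\Pi\cdot\tau^{-k}\bK=\Pi\widetilde Z\qquad(0\le k\le h^\vee-1).
\end{equation}

Both $\bar\bI$ and $Y$ commute with $y^{\om_0}$. Hence
\[
\bD_{\om_0}=\bK^{-1}y^{-\om_0}\bK=(\tau\bK)^{-1}y^{-\om_0}\,\tau\bK .
\]
Given $0\le d\le h^\vee$, choose $k\in\{d,d-1\}$ with $0\le k\le h^\vee-1$. Applying $\tau^{-d}$ to the corresponding expression for $\bD_{\om_0}$ yields
\begin{equation}\label{key}
(\tau^{-k}\bK)\,(\tau^{-d}\bD_{\om_0})\,x^{-d\om_0}=y^{-\om_0}\,x^{d\om_0}(\tau^{-k}\bK)\,x^{-d\om_0}.
\end{equation}
Conjugation by $x^{d\om_0}$ replaces $p$ by $q^dp$. By \eqref{stable}, the right hand side of \eqref{key} sends $\Pi$ to $\Pi\,\widetilde Z(x;q,\kappa;q^dp)$.

\emph{Step 2.}
Every $\mu\in\om_0+Q$ is uniquely of the form
\[
\mu=\om_0-\ga-\bigl(n+\tfrac12(\ga,\ga)\bigr)\delta,\qquad \ga\in Q^\vee,\ n\in\Z .
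\]
It is the image of the dominant weight $\om_0-n\delta$ under the translation in $\sW$ which sends $a\in R$ to $a+(a,\ga)\delta$. By Corollary \ref{cor:prod}, $D^{\om_0}_\mu=0$ for $n<0$, and otherwise
\[
D^{\om_0}_\mu=Z_n(\kappa^\ga x;\kappa,q/\kappa)\prod_{a\in R}\prod_j g_{(a,\ga)-j}(\kappa^jx^a;q).
\]
Here $j<(a,\ga)$, with $j\ge0$ for $a\in R_+$ and $j\ge1$ for $a\notin R_+$.

Multiply this by \eqref{Pi}, and consider a root $a$ with $m=(a,\ga)>0$. If $a\in R_+$, then \eqref{Pi} cancels the denominator $(qx^a;q)_m$ coming from $j=0$. If $a\notin R_+$, then \eqref{Pi} supplies the denominator $(q^{1-m}x^{-a};q)_m$. In both cases the resulting denominator is the factor of $\ell_\ga$ belonging to $a$. Thus
\[
\Pi\cdot y^\ga D^{\om_0}_\mu=\Pi\;\frac{Z_n(\kappa^\ga x;\kappa,q/\kappa)}{\ell_\ga(x;q,\kappa)} .
\]
Moreover $(\mu,\mu)=-2n$, so
\[
(\tau^{-d}y^{-\mu})\,x^{-d\om_0}=p^{n+(\ga,\ga)/2}\,y^{\ga-\om_0}\,x^{-d\ga}\,\kappa^{-d(\ga,\ga)/2}\,(q/\kappa)^{nd}.
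\]
In particular, $(\tau^{-d}\bD_{\om_0})x^{-d\om_0}$ lies in $\mathcal D'$. The operator $y^{\ga-\om_0}$ replaces $(x,\kappa)$ by $(q^\ga x,\kappa/q)$.

Now apply \eqref{key} to $\Pi$, use \eqref{stable}, and replace $p$ by $q^{-d}p$. The result is \eqref{blowup} for $(q_1,q_2)=(q,\kappa)$, except that $\widetilde Z$ stands in place of $Z$ on the left and in the first factor on the right.

\emph{Step 3.}
Let $n\ge1$, and assume $\widetilde Z_j=Z_j$ for $j<n$. Take the coefficient of $p^n$ in the equation just obtained. It expresses
\begin{equation}\label{three}
\widetilde Z_n(x;q_1,q_2)-q_1^{-nd}\,\widetilde Z_n(x;q_1,q_2/q_1)-q_2^{-nd}\,Z_n(x;q_2,q_1/q_2)
\end{equation}
through the $Z_j$ with $j<n$. The expression is symmetric in $q_1,q_2$, because $\ell_\ga$ is symmetric and the exchange swaps the two factors $Z$. Put
\[
P(q_1,q_2)=(Z_n-\widetilde Z_n)(x;q_1,q_2/q_1).
\]
Antisymmetrizing \eqref{three} gives
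\[
\bigl(\widetilde Z_n(x;q_1,q_2)-\widetilde Z_n(x;q_2,q_1)\bigr)+q_1^{-nd}P(q_1,q_2)-q_2^{-nd}P(q_2,q_1)=0 .
\]
As $h^\vee\ge2$, this holds for $d=0,1,2$. The Vandermonde determinant of $1,q_1^{-n},q_2^{-n}$ is non-zero. Hence $\widetilde Z_n$ is symmetric and $P=0$, that is, $\widetilde Z_n=Z_n$. The same determinant shows that the three equations determine $Z_n$ from the lower coefficients.
\end{proof}

\appendix

\section{A product formula}\label{app}

We keep the notation of Section \ref{sec:blowup}. The variables $u_1,\dots,u_r$ are the $x^a$ for the simple roots $a$ of $G$. Consider the series $\sum y^\beta f_\beta$, $\beta=\sum_{j\ge1}m_j\al_j\in Q_+$, in which $f_\beta$ is a power series in $u_1,\dots,u_r$ divisible by $\prod u_j^{m_j}$. They form a ring which acts from the right on $\R[[u_1,\dots,u_r]]$. This ring contains $\bar\bI_+=\bar\bI((0,\infty))$.

The following identity is known: see \cite{Hua} for the simply-laced case, and \cite{BK} with its references for the general case. We give a proof based on Section \ref{ss:rankone}.

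\begin{prop}\label{prop:app}
We have $1\cdot\bar\bI_+=\Pi$.
\end{prop}

\begin{proof}
Fix $i\ge1$, and use the notation of Section \ref{ss:rankone} for the indices $1,\dots,r$. By \eqref{tele}, for every positive integer $N$,
\[
\bar\bI_+=\bA_h\Bigl(\prod_{0<t<N}\bL_t\Bigr)\,\tau^N(\bA^{-1}\bar\bI).
\]
All factors lie in the ring above, and the last tends to $1$ as $N\to\infty$. By Cauchy's identity,
\[
1\cdot\bA_h=\sum_m\frac{q^{m^2}u^m}{(q;q)_m(qu;q)_m}=\frac1{(qu;q)_\infty}=:\Pi_i .
\]

Let $\mathcal P$ be the ring spanned by the $x^\xi$ with $(\xi,\al_i^\vee)\in h\Z$, and let $f\in\mathcal P$ be $s_i$-invariant. Put $f'=u^{-k/2}(f\cdot y^{-\om})\in\mathcal P$. Up to a constant factor,
\[
(\Pi_if)\cdot\tau^{kh}B=\Pi_i\Bigl(\frac{f'}{1-u}+\frac{s_if'}{1-u^{-1}}\Bigr).
\]
The bracket is $s_i$-invariant. It lies in $\mathcal P$ because $1-u$ divides $f'-s_if'$. Hence $\mathcal S$ preserves $\Pi_i\mathcal P^{s_i}$.

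Call a power series $s_i$-invariant if the coefficients of $x^\xi$ and $x^{s_i\xi}$ agree for all $\xi\in\Z R$. This property is preserved by products and by limits. The components of the $\bL_t$ lie in $\mathcal S$, so $(1\cdot\bar\bI_+)/\Pi_i$ is $s_i$-invariant. The series $\Pi_i/\Pi$ is $s_i$-invariant as well. As $i$ was arbitrary, $(1\cdot\bar\bI_+)/\Pi$ is invariant under the finite Weyl group. The longest element carries the positive cone to the negative one, so this series equals its constant term $1$.
\end{proof}

\end{document}
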